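\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\ev}{\mathsf e}
\newcommand{\od}{\mathsf o}
\newcommand{\zz}{\mathsf z}
\newcommand{\st}{\mathsf s}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}

\begin{document}

\title[Simply connected real elliptic surfaces]{Failure of quasi-simplicity for simply connected real elliptic surfaces}
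\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real algebraic surface comes with an involution, complex conjugation. Does the smooth type of this involution fix the surface up to real deformation? We show that it does not for simply connected elliptic surfaces with a section, in every sufficiently large Euler characteristic. In fact, the number of real deformation classes that share one smooth involution grows at least exponentially. The examples come from real trigonal curves on Hirzebruch surfaces that are smoothly isotopic but not rigidly isotopic.
\end{abstract}

\maketitle

\section{Introduction}

Deforming a nonsingular variety does not change its smooth structure. How much of the deformation class can be recovered from that structure? Over the real numbers, the smooth structure includes complex conjugation. A deformation class of complex varieties is called {\bf quasi-simple} if any two real varieties in it that are equivariantly diffeomorphic are also real deformation equivalent. This property holds for rational surfaces \cite{DK}, minimal ruled surfaces \cite{We}, K3 surfaces \cite{Ni}, Enriques surfaces \cite{DIK00}, and hyperelliptic surfaces \cite{CF}. Kharlamov and Kulikov showed that it fails for Campedelli surfaces, which are of general type and are not simply connected \cite{KK}.

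Degtyarev, Itenberg, and Kharlamov singled out elliptic surfaces as the main remaining case, and began the study of the problem for surfaces without multiple fibers \cite[\S\S1.1--1.2]{DIK}. The basic examples are the simply connected ones. Over $\C$, these are classified up to deformation by their Euler characteristic \cite{Kas}. Over $\R$, the maximal and submaximal surfaces are described in \cite{DIK}, and the Jacobian surfaces of type~I in \cite{DIZ}; see also \cite{Zv}. Moreover, Degtyarev and Salepci proved a positive result: the deformation class of a maximal real trigonal curve on a Hirzebruch surface is determined by the topology of its real structure \cite{DS}. Trigonal curves are the branch curves of elliptic surfaces with a section.

We use the following terminology. A {\bf real surface} is a compact complex surface with an antiholomorphic involution, whose fixed set is the {\bf real part}. A {\bf real deformation} is a proper holomorphic submersion onto the unit disc, together with an antiholomorphic involution that covers complex conjugation. {\bf Real deformation equivalence} is generated by isomorphisms and by passing from one real fiber of a real deformation to another. In particular, a deformation of an elliptic surface is allowed to destroy sections and to merge singular fibers.

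Our main result says that quasi-simplicity fails for simply connected elliptic surfaces, and that it fails by an exponential margin.

\begin{Theorem}\label{thm:surfaces}
Let $d=23N+2k$, where $N\geq1$ and $k\geq0$ are integers. There exist $2^N$ minimal, simply connected real elliptic surfaces, each with a real section and with Euler characteristic $12d$, such that
\begin{enumerate}
\item they are all deformation equivalent as complex surfaces;
\item any two are related by an equivariant diffeomorphism that preserves the orientation and the canonical class; and
\item no two are real deformation equivalent.
\end{enumerate}
\end{Theorem}

The surfaces are given by Weierstrass equations. A {\bf pair of degree $d$} consists of real binary forms $p$ and $q$ of degrees $4d$ and $6d$. Its discriminant is $\Delta=4p^3+27q^2$. Let $\cN_d$ be the space of pairs for which the trigonal curve $x^3+px+q=0$, in the total space of $\cO(2d)\to\CP^1$, is nonsingular. For $(p,q)\in\cN_d$, the equation
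$$y^2=x^3+px+q$$
defines, after fiberwise compactification, a real elliptic surface $X(p,q)\to\CP^1$ with a real section. If $d\geq3$, this surface is minimal and simply connected, it has Kodaira dimension one and Euler characteristic $12d$, and its canonical class is $d-2$ times the class of a fiber \cite{FM}.

Two pairs are {\bf rigidly isotopic} if they are joined by a path in $\cN_d$, possibly after a real linear change of the two variables. There is also a smooth version of this relation. A {\bf Lefschetz pair} is a smooth section $(p,q)$ of $\cO(4d)\oplus\cO(6d)$ that commutes with complex conjugation and whose discriminant has only transverse, positive zeros. Two Lefschetz pairs are {\bf smoothly isotopic} if they are joined by a smooth path of Lefschetz pairs. Such a path gives an equivariant isotopy of the trigonal curves. We deduce Theorem~\ref{thm:surfaces} from the following statement about curves.

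\begin{Theorem}\label{thm:curves}
Let $d=23N+2k$, where $N\geq1$ and $k\geq0$ are integers. There exist $2^N$ pairs in $\cN_d$, whose discriminants have simple zeros, such that any two are smoothly isotopic and no two are rigidly isotopic.
\end{Theorem}

Theorem~\ref{thm:surfaces} settles the quasi-simplicity problem for all but finitely many of the classes in Kas's classification.

\begin{Corollary}
For every $d\geq46$, the deformation class of relatively minimal elliptic surfaces over $\CP^1$ with no multiple fibers and Euler characteristic $12d$ is not quasi-simple. One of its equivariant diffeomorphism types contains at least $2^{\lfloor d/23\rfloor-1}$ real deformation classes.
\end{Corollary}

\begin{proof}
Apply Theorem~\ref{thm:surfaces}, taking for $N$ whichever of $\lfloor d/23\rfloor$ and $\lfloor d/23\rfloor-1$ has the same parity as $d$.
\end{proof}

The odd values $d\geq23$ are covered by taking $N=1$. We make no claim about the remaining small values of $d$.

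\begin{Remark}
The zeros of $p$ play no role in a smooth isotopy. If we nevertheless remove them from the base, the monodromy lifts from $\mathrm{PSL}(2,\Z)=\langle a,b\mid a^2,b^3\rangle$ to the group $\langle a,b\mid a^2\rangle$. Our examples differ by ``flips'' that use the relation $b^3=1$. They are built so that, throughout any rigid isotopy, the zeros of $p$ stay away from the places where this relation would be needed.
\end{Remark}

\begin{Remark}
We construct curves from graphs in a disc, following Orevkov \cite{Or} and \cite{DIK}. The two wall crossings in Section~\ref{sec:rigid} are among the standard moves on such graphs; see \cite[Appendix~A]{DIZ}. Our basic pair of words is modeled on the elements of $\mathrm{PSL}(2,\Z)$ with two different factorizations into a pair of Dehn twists, found in \cite{DS}. That paper also uses trees with loops at their leaves to describe monodromy groups. The description of factorizations by marking positions in a word goes back to \cite{Or2}. Our curves have $20N+2k-2$ fewer real components than Harnack's bound allows, so there is no conflict with the positive result of \cite{DS}.
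\end{Remark}

Section~\ref{sec:words} introduces marked words and lists the ones we need. In Section~\ref{sec:curves}, we realize each of them by a real trigonal curve. We show in Section~\ref{sec:rigid} that the marking survives rigid isotopy. Section~\ref{sec:flips} shows that a flip does not change the smooth isotopy class, which completes the proof of Theorem~\ref{thm:curves}. In Section~\ref{sec:surfaces}, we pass from curves to surfaces and prove Theorem~\ref{thm:surfaces}.

\section{Marked words}\label{sec:words}

This section is purely combinatorial. We define marked words and single out the admissible ones, which will correspond to real trigonal curves. We then exhibit $2^N$ admissible markings of a single word.

Let
$$G=\langle a,b\mid a^2\rangle\qquad\text{and}\qquad \overline G=\langle a,b\mid a^2,b^3\rangle.$$
Let $\cT$ be the Cayley graph of $G$. It is a tree, with an $a$-edge $\{g,ga\}$ and a $b$-edge $\{g,gb\}$ for each $g\in G$. We call the cosets $g\langle b\rangle$ the {\bf lines} of $\cT$.

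A {\bf marked word} is a word $W$ in the letters $R$, $Y$, and $E$. The occurrences of $E$ are its {\bf ears}. The {\bf underlying word} is obtained by replacing each $E$ by $RR$. The substitutions
$$[R]=ba,\qquad [Y]=b^{-1}ab^{-1}a,\qquad [E]=a$$
turn $W$ into a path in $\cT$, which starts at $1$ and ends at an element $[W]$. The first of the two $a$-edges crossed by a letter $Y$ is its {\bf middle edge}.

\begin{Definition}\label{def:adm}
A marked word is {\bf admissible} if the following hold.
\begin{itemize}
\item[(A1)] Its path is closed and crosses no $b$-edge more than twice.
\item[(A2)] Different letters $Y$ have different middle edges.
\item[(A3)] If an ear starts at the vertex $g$, then the closed path is on the line $g\langle b\rangle$ at no other time.
\item[(A4)] The number of letters $Y$ is positive and even.
\end{itemize}
\end{Definition}

Suppose that $W$ is admissible, with $h$ letters $Y$ and $m$ ears. Since $[W]=1$, there are $2h$ letters $R$, and $m$ is even. We define the {\bf degree} of $W$ to be $d=(h+m)/2$. The length $n=3h+2m$ of the underlying word then satisfies
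\begin{equation}\label{eq:count}
n+m=6d\qquad\text{and}\qquad n>4d.
\end{equation}

Our examples are assembled from four {\bf blocks}:
$$P=R^3EY,\qquad Q=YER,\qquad U=R^5Y,\qquad V=R^3Y^2.$$
Set $r=ab^{-1}a$, $s=ababa$, and $t=a(ba)^4(b^{-1}a)^2$. Then $t^{-1}=a(ba)^2(b^{-1}a)^4$. Before any cancellation, the blocks spell out the paths
\begin{equation}\label{eq:blocks}
P\colon\ b\,s\,s^{-1},\qquad Q\colon\ b^{-1}r\,r^{-1},\qquad U\colon\ b\,t,\qquad V\colon\ b\,t^{-1}.
\end{equation}
Now let
$$A=P^3U\,Q^4\,V\,P^3\,Q^4\,UP^2\,V\qquad\text{and}\qquad B=UP^3\,Q^4\,V\,P^2U\,Q^4\,P^3\,V.$$
Given $N\geq1$ and $k\geq0$, we consider the $2^N$ marked words
\begin{equation}\label{eq:words}
C_1\cdots C_N\,P^k\,Q^{4N+k},\qquad C_1,\dots,C_N\in\{A,B\}.
\end{equation}

\begin{Lemma}\label{lem:adm}
The words \eqref{eq:words} are admissible and have degree $23N+2k$.
\end{Lemma}

\begin{proof}
Each block begins with one step along a $b$-edge. We call the vertex reached by this step the foot of the block. By \eqref{eq:blocks}, the blocks $P$ and $Q$ then make a round trip from the foot, along an $s$-arc or an $r$-arc. The blocks $U$ and $V$ instead cross a bridge, spelled $t$ or $t^{-1}$, to another line.

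The table lists the feet of the successive blocks of $A$ and of $B$. Here $\ell$ is the line on which the word starts. On each line, positions are measured by powers of $b$ from the first vertex that the word visits.
$$
\begin{array}{c|l|c|l}
&\text{blocks}&\text{line}&\text{feet}\\ \hline
A&P^3U&\ell&1,2,3,4\\
&Q^4V&\ell_1&-1,-2,-3,-4,-3\\
&P^3Q^4U&\ell_2&1,2,3,2,1,0,-1,0\\
&P^2V&\ell_1&-2,-1,0\\ \hline
B&U&\ell&1\\
&P^3Q^4V&\ell_1&1,2,3,2,1,0,-1,0\\
&P^2U&\ell&2,3,4\\
&Q^4P^3V&\ell_2&-1,-2,-3,-4,-3,-2,-1,0
\end{array}
$$
In both cases every bridge is crossed once in each direction, and the path ends at position $4$ on $\ell$. Thus $[A]=[B]=b^4$, and the path of \eqref{eq:words} is closed. The table also shows that no $b$-edge on one of the listed lines is crossed more than twice by this path. Moreover, each vertex is the foot of at most one block $Q$ and of at most one other block.

The words $s$, $t$, and $t^{-1}$ begin with $ab$, whereas $r$ begins with $ab^{-1}$. All four are reduced and end in $a$. Since $\cT$ is a tree, the arcs and bridges therefore have no edges in common, except that an $r$-arc may share its first edge with the $s$-arc or bridge at the same foot. This proves (A1). Each ear starts at the far end of an $r$-arc or an $s$-arc, which proves (A3).

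The middle edge in $Q$ is the first edge of its $r$-arc, and the middle edge in $P$ is the central edge of its $s$-arc. If the $a$-edges of a bridge $t$ are numbered $0,\dots,6$, then $U$ has middle edge $5$, and $V$ has middle edges $3$ and $1$. This proves (A2). Finally, $h=26N+2k$ and $m=20N+2k$.
\end{proof}

\begin{Lemma}\label{lem:asym}
The words \eqref{eq:words} all have the same underlying word. As a cyclic word, it is preserved by no reflection and by no nontrivial rotation.
\end{Lemma}

\begin{proof}
The first claim holds because $P$ and $U$ have the same underlying word $R^5Y$. For the second, consider the lengths of the maximal runs of the letter $R$. A run of length $8$ occurs exactly where $Q$ is followed by $P$ or $U$. The preceding run always has length $3$, and the following one has length $5$. This excludes reflections. The run of length $8$ that joins the end of the word to its beginning is followed by runs of lengths $5,5,5$. Every other run of length $8$ is followed by $5,5,3$. This excludes rotations.
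\end{proof}

\section{Trigonal curves}\label{sec:curves}

We now relate the group $G$ to trigonal curves. We first attach an element of $G$ to each suitable path in the upper half-plane, and compute it for paths that follow the real axis. We then construct a curve for each admissible word.

On $\{(p,q)\in\C^2\mid p\Delta\neq0\}$, consider the function
$$J=\frac{4p^3}{\Delta}=1-\frac{27q^2}{\Delta}.$$
Given a generic path in this space, write down $\sigma$, $\beta$, or $\delta$ each time that $J$ crosses the interval $(-\infty,0)$, $(0,1)$, or $(1,\infty)$, respectively. A small loop around $\{q=0\}$ reads $\beta\delta\beta\delta$, up to cyclic order. The resulting {\bf crossing word} in the group
$$\langle\sigma,\beta,\delta\mid\sigma^2,\beta^2,\delta^2,(\beta\delta)^2\rangle$$
therefore depends only on the homotopy class of the path. We identify $G$ with the subgroup of words of even length by setting
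$$a=\beta\delta\qquad\text{and}\qquad b=\sigma\beta.$$
If $\im J>0$ at both ends of a path, then its crossing word lies in $G$.

A small loop around $\{p=0\}$ reads $b^{\pm3}$. Hence crossing words also define a homomorphism
\begin{equation}\label{eq:braid}
\pi_1\big(\C^2\smallsetminus\{\Delta=0\}\big)\longrightarrow\overline G.
\end{equation}
Its source is the braid group on three strands, and its target is the orbifold fundamental group of the $J$-line. It is the usual quotient of the braid group by its center.

A pair $(p,q)$ of degree $d$ is {\bf generic} if $p\Delta$ has only simple zeros. A generic pair lies in $\cN_d$ and is a Lefschetz pair. Let $\HH\subset\CP^1$ be the open upper half-plane, orient $\RP^1$ as its boundary, and set
$$\Omega=\HH\smallsetminus\{p\Delta=0\}.$$
Then $J$ is a rational function on $\CP^1$, and paths in $\Omega$ have crossing words.

The forms $p$, $q$, and $\Delta$ have even degrees, so their signs on $\RP^1$ are well defined. An interval component of $\{\Delta\leq0\}\subset\RP^1$ is an {\bf oval} if $q$ has the same sign at its two ends, and a {\bf zigzag} otherwise. An interval component of $\{p\geq0\}$ is a {\bf bump}. It is {\bf even} if $q$ has the same sign at its two ends, and {\bf odd} otherwise. All of these intervals are disjoint.

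Suppose that there are $n\geq1$ ovals, and number them cyclically. The $i$-th {\bf segment} is the arc between the ovals $i-1$ and $i$. Its {\bf state} is the word that lists, from left to right, its even bumps $\ev$, odd bumps $\od$, and zigzags $\zz$. We assign an element $[\st]\in G$ to each state $\st$ by the substitutions
$$[\ev]=b^{-3},\qquad[\od]=b^{-1}ab^{-2},\qquad[\zz]=b.$$
Let $z_i\in\Omega$ be a point just above the right end of the $i$-th oval. Since $J$ increases to $+\infty$ at that end, $\im J(z_i)>0$. Let $\gamma_i$ be the path from $z_{i-1}$ to $z_i$ that runs just above the real axis.

\begin{Lemma}\label{lem:crossing}
If the $i$-th segment has state $\st$, then $\gamma_i$ has crossing word $[\st]\,ba$. In particular, the empty state gives $[R]$, and the state $\od$ gives $[Y]$.
\end{Lemma}

\begin{proof}
The path crosses nothing as it passes a simple pole of $J$. At each end of a bump, $J$ has a triple zero. The path reads $\beta\sigma$ at the left end and $\sigma\beta$ at the right end.

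Just above a regular real point of $J$, the sign of $\im J$ is that of $J'$. Thus the word read over an interval between consecutive real zeros of $p\Delta$ has odd length exactly when the two ends are both zeros or both poles of $J$. Where $J<0$, only $\sigma$ occurs. Over an oval, a zigzag, or a bump, only the commuting letters $\beta$ and $\delta$ occur. Over an oval or a zigzag, the letters $\beta$ count the zeros of $q$ with multiplicity. Over a bump, the letters $\delta$ count them. Hence ovals and odd bumps read $\delta$, while zigzags and even bumps read $\beta$.

We may assign the letter $\sigma$ to every interval on which $J<0$, provided that we insert an extra $\sigma$ on each side of every bump. Together with the preceding interval, a zigzag, an even bump, and an odd bump then contribute
$$\sigma\beta=b,\qquad \beta\sigma\beta\sigma\beta\sigma=b^{-3},\qquad \beta\sigma\delta\sigma\beta\sigma=b^{-1}ab^{-2},$$
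respectively. The last interval and the oval contribute $\sigma\delta=ba$.
\end{proof}

\begin{Definition}\label{def:realize}
Let $W$ be an admissible word of degree $d$ whose underlying word has length $n$. A generic pair of degree $d$ {\bf realizes} $W$ if it has $n$ ovals, numbered so that the following hold.
\begin{enumerate}
\item The state of the $i$-th segment is empty if the $i$-th letter of the underlying word is $R$, and is $\od$ if that letter is $Y$.
\item For each ear, occupying the letters $i$ and $i+1$, there is an arc in $\Omega$ from $z_{i-1}$ to $z_{i+1}$ with crossing word $a$. Together with $\gamma_i\gamma_{i+1}$, it bounds a disc that contains one zero of $p$ and one zero of $\Delta$. This zero of $p$ can be approached from $z_{i-1}$, and also from $z_i$, by a path in the disc along which $\im J>0$.
\item These discs have disjoint interiors and contain all the zeros of $p\Delta$ in $\HH$.
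\end{enumerate}
\end{Definition}

Note that if $(p,q)$ realizes $W$, then so does $(p,-q)$.

\begin{Proposition}\label{prop:realize}
Every admissible word is realized by a generic pair.
\end{Proposition}

\begin{proof}
We draw the graph $J^{-1}(\RP^1)$ in a closed disc, labeling each vertex by its intended value.

Divide the boundary circle into $n$ segments and $n$ ovals, in alternation. Label the ends of the ovals by $\infty$, and one interior point of each oval by $2$. In each segment that corresponds to a letter $R$ of the underlying word, label one point by $-1$. In each segment that corresponds to a letter $Y$, label three points by $0,1,0$.

The steps $b$ in the path of $W$ correspond to the points $-1$ outside the ears, and the steps $b^{-1}$ correspond to the points $0$. By (A1), these steps come in pairs that cross the same edge in opposite directions. Join the corresponding points by chords. Since $\cT$ is a tree, the chords do not cross. In addition, join the two points $-1$ of each ear by a chord, and label its midpoint by $0$. Every chord now carries exactly one point $0$.

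The chord of an ear cuts off a region that contains a single oval. Place two vertices $1$ and $\infty$ inside this region. Join $1$ to the point $0$ of the chord by two edges that enclose $\infty$. Join $\infty$ to both $0$ and $1$, and join $1$ to the point $2$ of the oval.

Any other region is bounded by chords and arcs of the circle, in alternation. Each of these arcs corresponds to one step $a$ in the path of $W$. Consecutive arcs correspond to opposite crossings of the same edge, so the number of arcs is even, say $2j$. By (A2), at most one of them is the middle arc $0,1,0$ of a letter $Y$. Each of the others contains one oval. If there is a middle arc, take its point $1$ as the center of the region. Otherwise, take a new interior vertex, labeled $1$. Join the center to the point $2$ of each oval of the region, and to the point $0$ of each chord of the region that does not end on the middle arc.

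Map each edge homeomorphically onto the interval of $\RP^1$ between its labels whose interior avoids $0$, $1$, and $\infty$. The boundary of every face then maps homeomorphically onto $\RP^1$. Extend over each face by an orientation-preserving homeomorphism onto a half-plane, and double the disc. The result is an equivariant branched covering of spheres. Counting faces, we find that its local degree is $1$ at each point $\infty$ and $3$ at each point $0$. At a point $1$, the local degree is $2$ in an ear, $2j$ at an interior center, and $4j-2$ at a boundary center. By \eqref{eq:count}, the total degree is $2n+2m=12d$.

By the Riemann existence theorem, this covering is a real rational function $J$, and the interior of our disc becomes $\HH$. Write $J$ as a quotient of coprime real forms of degree $12d$. The numerator has only triple zeros, so it equals $4p^3$ for a real form $p$. The denominator minus the numerator has only zeros of even order. After changing the sign of both forms if necessary, this difference equals $27q^2$ for a real form $q$. The pair $(p,q)$ is generic. The form $q$ does not vanish on the arcs that we called ovals, and it has a zero of order $2j-1$ in each middle arc. This gives (1).

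For (2), take an arc that runs just outside the chord of the ear. It crosses the edge that joins the point $0$ of this chord to the center of the adjacent region, and then the edge that joins this center to the oval $i+1$. So it reads $\beta\delta=a$. The faces that contain $z_{i-1}$ and $z_i$ both have the point $0$ of the chord as a vertex. Finally, all interior vertices labeled $0$ or $\infty$ belong to ears, which gives (3).
\end{proof}

\section{Rigid isotopies}\label{sec:rigid}

In the course of a rigid isotopy, zeros of $p$ and of $\Delta$ may move onto the real axis and off it again. We show in this section that, for our curves, this happens only at the ears and only in a few ways. As a consequence, the positions of the ears are invariant.

Fix an admissible word $W$. We modify the right action of $G$ on itself to obtain a right $G$-set $S$. For each ear, starting at a vertex $g$, delete from $\cT$ the two $b$-edges at $g$ and everything beyond them. Then add two new elements $g'$ and $g''$, and set
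$$gb=g',\qquad g'b=g'',\qquad g''b=g,\qquad g'a=g'',\qquad g''a=g'.$$
By (A3), no vertex on the path of $W$ is deleted. In what follows, an {\bf orbit} is an orbit of $\langle b\rangle$ in $S$. Two facts are immediate.
\begin{itemize}
\item[(S1)] Every orbit is infinite, except for the orbits $\{g,g',g''\}$ of the ears.
\item[(S2)] If $f$ and $fa$ lie in the same orbit, then it is the orbit of an ear.
\end{itemize}
Let $f_i\in S$ be the image of $1$ under the first $i$ letters of the underlying word. At an ear we have $g\cdot ba=g''$ and $g\cdot baba=ga$. Hence the $f_i$ lie on the path of $W$, except in the middle of an ear, and $f_n=f_0$. If the $i$-th letter does not belong to an ear, then (A3) shows that both $f_{i-1}$ and $f_i(ba)^{-1}$ have infinite orbits.

Consider a generic pair with $n$ cyclically numbered ovals. A {\bf labeling} is a function
$$\lambda\colon\{z\in\Omega\mid\im J(z)>0\}\to S$$
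such that $\lambda(z_i)=f_i$ for all $i$, and $\lambda(z')=\lambda(z)\,w$ whenever a path in $\Omega$ from $z$ to $z'$ has crossing word $w$. If there is a labeling, then by Lemma~\ref{lem:crossing} the state $\st$ of the $i$-th segment satisfies
\begin{equation}\label{eq:consistent}
f_{i-1}[\st]=f_i(ba)^{-1}.
\end{equation}
For a segment of an ear, this says that $[\st]$ fixes $f_{i-1}$. Near a zero of $p$ in $\HH$, all labels lie in one orbit, and we say that the zero {\bf lies over} this orbit. These labels are fixed by $b^3$, so the orbit belongs to an ear by (S1).

\begin{Definition}
A generic pair with $n$ cyclically numbered ovals has {\bf type $W$} if the following hold.
\begin{itemize}
\item[(T1)] It has a labeling.
\item[(T2)] Outside the ears, the state of a segment is empty for a letter $R$ and is $\od$ for a letter $Y$.
\item[(T3)] For each ear, either both of its states are empty and exactly one zero of $p$ in $\HH$ lies over its orbit; or one state is empty, the other is $\ev$, $\od\zz$, or $\zz\od$, and no zero of $p$ in $\HH$ lies over its orbit.
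\end{itemize}
\end{Definition}

\begin{Lemma}\label{lem:start}
A pair that realizes $W$ has type $W$.
\end{Lemma}

\begin{proof}
Consider an ear that starts at $g\in G$. Travel from $z_0$ to this ear along the paths $\gamma_i$, bypassing earlier ears along the arcs in Definition~\ref{def:realize}. This path reads $g$. From its endpoint, the boundary of the disc of the ear reads $baba\cdot a=bab$, and a loop around the zero of $p$ reads $b^{\pm3}$. The loops obtained in this way generate $\pi_1(\Omega,z_0)$. Since $bab$ and $b^3$ both fix $g\in S$, a labeling exists. The zero of $p$ in each disc lies over the orbit of the corresponding ear, and (T2) and (T3) follow.
\end{proof}

\begin{Lemma}\label{lem:walls}
Suppose that two generic pairs are joined by a path in $\cN_d$. If one of them has type $W$, then so does the other, with the numbering of ovals carried along the path.
\end{Lemma}

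\begin{proof}
In $\cN_d$, a multiple zero of $\Delta$ is a common zero of $p$ and $q$. Coincidences at non-real points have real codimension two. After a perturbation, the path therefore consists of generic pairs, except at finitely many times when it crosses one of the following walls transversally.
\begin{itemize}
\item[(I)] The form $p$ has a real double zero $\zeta$, and $q(\zeta)\neq0$. On one side of the wall, $p$ has a zero in $\HH$ near $\zeta$. On the other side, it has two real zeros there.
\item[(II)] The forms $p$ and $q$ have a common real simple zero $\zeta$. On one side of the wall, the zero of $q$ lies in a bump, and $\Delta$ has a zero in $\HH$ near $\zeta$. On the other side, the zero of $q$ has left the bump and lies in a small new zigzag next to it. The parity of the bump changes.
\end{itemize}
Ovals persist across both walls. Between walls, the type is preserved because crossing words are homotopy invariant.

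We say that a zero lands if it passes from $\HH$ to the real axis, and that it takes off in the opposite case. Outside a small half-disc about $\zeta$, the set $\Omega$ changes only by an isotopy. When a zero lands, the new $\Omega$ retracts onto the complement of the half-disc, so the labeling persists. When a zero takes off, the labeling extends over the punctured half-disc exactly if the new state satisfies \eqref{eq:consistent}. Let $\zeta$ lie in the $i$-th segment, and let $\st$ be the state of this segment before the crossing.

Suppose first that a zero takes off. At wall (I) this requires an even bump or two bumps, and at wall (II) it requires a zigzag. So the segment belongs to an ear, and the change is
$$\ev\to\varnothing,\qquad\od\zz\to\ev,\qquad\text{or}\qquad\zz\od\to\ev.$$
The new state satisfies \eqref{eq:consistent}, since $b^3$ acts trivially on the orbit of the ear. In the first case, the new zero of $p$ lies over the orbit of $f_{i-1}$. Thus the type is preserved.

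Next suppose that a zero $\xi$ of $p$ lands. Let $\st'$ consist of the letters of $\st$ that lie entirely to the left of $\zeta$, and set $f=f_{i-1}[\st']$. Follow $\gamma_i$ until it is close to $\zeta$, and then approach $\xi$. By the proof of Lemma~\ref{lem:crossing}, the resulting word lies in $[\st']\langle b\rangle$ or, if $\zeta$ is in a bump, possibly in $[\st']b^{-1}a\langle b\rangle$. So $\xi$ lies over the orbit of $f$ or, in the latter case, over that of $fb^{-1}a$. If $\st$ is empty, $\od$, $\od\zz$, or $\zz\od$, this is the orbit of $f_{i-1}$ or of $f_{i-1}[\st]$. For a segment outside the ears both orbits are infinite, which is impossible. For a segment of an ear, both are the orbit of that ear. If $\st=\ev$, then $\xi$ again lies over the orbit of that ear, because $f_{i-1}\in\{g,g''\}$, $gb^{-1}a=g'$, and $g''b^{-1}a=g''$. Now (T3) shows that both states of the ear were empty and that $\xi$ was the only zero over its orbit. One state becomes $\ev$, and the type is preserved.

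Finally, suppose that a zero of $\Delta$ lands. If the bump involved is odd, then $\od$ is replaced by $\ev\zz$ or $\zz\ev$, and the old and new states both satisfy \eqref{eq:consistent}. Outside the ears, this gives $f_{i-1}b^{-1}ab^{-2}=f_{i-1}b^{-2}$, contradicting (S2). In an ear, the new state has value $b^{-1}$, which does not fix $f_{i-1}$. So the bump is even, and the state $\ev$ becomes $\od\zz$ or $\zz\od$. Again the type is preserved.
\end{proof}

\begin{Proposition}\label{prop:distinct}
Pairs that realize two different words in \eqref{eq:words} are not rigidly isotopic.
\end{Proposition}

\begin{proof}
Suppose that pairs realizing $W$ and $W'$ are rigidly isotopic. A segment corresponds to a letter $Y$ exactly if $q$ has opposite signs at its two ends. Hence the underlying cyclic word is constant along paths in $\cN_d$. It is reversed by a change of variables with negative determinant, so by Lemma~\ref{lem:asym} no such change is involved. Changes with positive determinant are realized by paths. The two pairs are thus joined by a path in $\cN_d$. By Lemma~\ref{lem:asym} again, this path respects the numbering of the ovals.

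By Lemmas~\ref{lem:start} and~\ref{lem:walls}, the pair that realizes $W'$ has type $W$. Let an ear of $W'$ occupy the letters $i$ and $i+1$. By Definition~\ref{def:realize}(2), there are loops at $z_{i-1}$ and at $z_i$ with crossing word $b^{3}$. So $f_{i-1}$ and $f_i$ have finite orbits, and the letters $i$ and $i+1$ belong to ears of $W$. By symmetry, the same letters belong to ears in $W$ and in $W'$. Therefore $W=W'$.
\end{proof}

\section{Flips and proof of Theorem \ref{thm:curves}}\label{sec:flips}

We turn to smooth isotopy. We define an operation on marked words that takes $A$ to $B$ in two steps, and check that it changes the monodromy only by Hurwitz moves. We then convert these moves into a path of Lefschetz pairs.

Let $W$ be any marked word, with ears starting at $g_1,\dots,g_m\in G$, in this order. Its {\bf factorization} is the sequence
$$F(W)=\big(g_1\,bab\,g_1^{-1},\dots,g_m\,bab\,g_m^{-1}\big)$$
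of elements of $\overline G$. Two sequences are {\bf Hurwitz equivalent} if they are related by the moves $(\dots,x,y,\dots)\mapsto(\dots,xyx^{-1},x,\dots)$ and their inverses.

\begin{Definition}
Let $M$ be a marked word such that $[M]=b^{-1}$ in $\overline G$. A {\bf flip} replaces a subword $PMU$ by $UMP$, or conversely.
\end{Definition}

We may take $M=P^2$ or $M=Q^4$. Since
\begin{align*}
A&=(P\,P^2\,U)\,Q^4VP^2\,(P\,Q^4\,U)\,P^2V,\\
B&=(U\,P^2\,P)\,Q^4VP^2\,(U\,Q^4\,P)\,P^2V,
\end{align*}
any two of the words \eqref{eq:words} are related by flips. The intermediate words need not be admissible.

\begin{Lemma}\label{lem:flip}
If $W$ and $W'$ differ by a flip, then $F(W)$ and $F(W')$ are Hurwitz equivalent.
\end{Lemma}

\begin{proof}
We work in $\overline G$. By \eqref{eq:blocks}, we have $[PMU]=bt=[UMP]$, and so $[W]=[W']$. Let $W_0$ be obtained by replacing the flipped subword by $UMU$. It arises from $W$ by replacing one ear by $RR$. Let $\tau$ be the entry of $F(W)$ for this ear.

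Since $[RR]=bab\,[E]$, the replacement multiplies all later vertices of the path on the left by $\tau$. Thus $[W_0]=\tau[W]$, and all later entries of the factorization are conjugated by $\tau$. Moving $\tau$ to the right therefore takes $F(W)$ to
$$\big(F(W_0),\,[W_0][W]^{-1}\big).$$
The same argument takes $F(W')$ to the same sequence.
\end{proof}

The next lemma is a real form of the familiar principle that a Lefschetz fibration is determined by its monodromy; compare \cite{Mo,DS}.

\begin{Lemma}\label{lem:isotopy}
Let $(p,q)$ and $(p',q')$ realize admissible words $W$ and $W'$ with the same underlying word. Assume that $q$ and $q'$ have the same signs at the ends of corresponding ovals, and that $F(W)$ and $F(W')$ are Hurwitz equivalent. Then the two pairs are smoothly isotopic.
\end{Lemma}

\begin{proof}
Trivialize the real line bundles over $\RP^1$, and regard the pairs there as loops in $\R^2$. These loops cross the two branches of the curve $\{\Delta=0\}\smallsetminus\{0\}$ transversally and in the same order. The branches and the two complementary regions are contractible. So the loops are joined by a smooth path of transverse loops that respects the numbering of the ovals. By approximation, we may assume that all these loops extend holomorphically to one thin, conjugation-invariant annulus about $\RP^1$, on which their discriminants have only simple real zeros. We let the base point $z_0$ move along the boundary of this annulus, above the right end of its oval, so that $\im J(z_0)>0$ at all times.

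Let $D\subset\HH$ be the complementary disc. Extend the path of sections over a collar of $\partial D$ by the homotopy extension property, keeping $\Delta\neq0$ there, and keep it constant on the rest of $D$. Extend it to the lower disc by conjugation. This is a smooth isotopy that does not change the monodromy. Hence we may assume that the two Lefschetz pairs agree on the annulus.

Over $D$, they are maps to $\C^2\smallsetminus\{0\}$ that meet the curve $K=\{\Delta=0\}$ transversally and positively. The loops around the discs of the ears, as in the proof of Lemma~\ref{lem:start}, form a geometric basis for the complement of the zeros of $\Delta$. Their images under \eqref{eq:braid} are $F(W)$ and $F(W')$. A meridian of $K$ is determined by its image in $\overline G$, because every meridian has linking number $1$ with $K$ and a generator of the center has linking number $\pm6$. So the two sequences are also Hurwitz equivalent in the braid group. After an isotopy of $D$ relative to its boundary, the two maps have the same zeros of $\Delta$ and the same monodromy homomorphism.

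Choose small discs about these zeros, and join them to $z_0$ by arcs that meet only at $z_0$. Since $K\smallsetminus\{0\}$ is connected, we can deform one map so that the two agree on the small discs. The two images of each arc then differ by an element that commutes with the corresponding meridian. The centralizer of a meridian in the braid group is generated by that meridian and the center. We can alter the image of the arc by the first generator by rotating the small disc once. We can alter it by the second by moving the image of the disc once around the circle action $(p,q)\mapsto(e^{2i\theta}p,e^{3i\theta}q)$. So we can make the maps agree on the arcs as well.

What remains of $D$ is a two-cell, and $\C^2\smallsetminus K$ is aspherical. The two maps are therefore homotopic there, relative to the boundary of the cell and avoiding $K$. Smoothing these homotopies and extending them by conjugation gives the required isotopy.
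\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
By Lemma~\ref{lem:adm} and Proposition~\ref{prop:realize}, each of the $2^N$ words \eqref{eq:words} is realized by a generic pair of degree $d$. The common underlying word determines the signs of $q$ at the ends of the ovals, up to one overall sign. Replacing $q$ by $-q$ where necessary, we make these signs the same for all the pairs. The pairs are then smoothly isotopic by Lemmas~\ref{lem:flip} and~\ref{lem:isotopy}. No two are rigidly isotopic, by Proposition~\ref{prop:distinct}.
\end{proof}

\section{Proof of Theorem \ref{thm:surfaces}}\label{sec:surfaces}

It remains to transfer Theorem~\ref{thm:curves} to surfaces. The smooth statement transfers directly. The deformation statement takes more work, because a real deformation may pass through surfaces that have reducible fibers or have no section.

\begin{Lemma}\label{lem:diffeo}
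If two pairs in $\cN_d$ are smoothly isotopic, then their surfaces are related by an equivariant diffeomorphism that preserves the orientation and the canonical class.
\end{Lemma}

\begin{proof}
For any Lefschetz pair, the Weierstrass equation cuts out a conjugation-invariant subset of a fixed $\CP^2$-bundle over $\CP^1$. A singular point of a fiber has the form $(x_0,0)$, with $p=-3x_0^2$, $q=2x_0^3$, and $x_0\neq0$. At this point, the derivative of $x^3+px+q$ along the base is
$$x_0\,dp+dq=\frac{d\Delta}{108\,x_0^3},$$
which is onto. So the subset is a closed, oriented four-manifold. Ehresmann's theorem, applied with an invariant connection, gives an orientation-preserving equivariant diffeomorphism. It preserves the pullback of the generator of $H^2(\CP^1;\Z)$, and hence the canonical class.
\end{proof}

We will use two standard results. First, if $d\geq3$, then every surface that is deformation equivalent to $X(p,q)$ is a relatively minimal elliptic surface over $\CP^1$ with no multiple fibers. Its fibration is unique, and it deforms along with the surface; see \cite[Chapter~I]{FM} and \cite[\S3.1]{DIK}. The second result is simultaneous resolution.

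\begin{Theorem}[Brieskorn \cite{Br}, Artin \cite{Ar}]\label{thm:resolution}
The base of the miniversal deformation of a rational double point is the quotient of a smooth germ $\mathfrak h$ by the Weyl group of the singularity. The singular members of the family correspond to the reflection hyperplanes. The simultaneous minimal resolutions of a deformation over a germ correspond naturally and bijectively to the lifts to $\mathfrak h$ of its classifying map.
\end{Theorem}

\begin{Lemma}\label{lem:versal}
Let $(p,q)$ be a pair with nonconstant $J$ whose Weierstrass surface has only rational double points. Then the space of nearby complex pairs maps submersively to the product of the bases of their miniversal deformations.
\end{Lemma}

\begin{proof}
Let $\mathcal A$ be the direct sum of the Tjurina algebras of the singular points, viewed as a sheaf on $\CP^1$. Each fiber contains at most one singular point, and $3x^2=-p$ in $\mathcal A$. So the map
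$$\cO(4d)\oplus\cO(6d)\to\mathcal A,\qquad(\dot p,\dot q)\mapsto\dot p\,x+\dot q,$$
is onto. We must show that it is onto on global sections. It suffices to show that its kernel $\mathcal I$ has $H^1(\mathcal I)=0$.

The partial derivatives of $(p,q)$ with respect to the two homogeneous variables define a map $\cO(1)^{\oplus2}\to\mathcal I$. Since $J$ is not constant, the Jacobian determinant of $(p,q)$ is not identically zero. Hence this map is injective, and its cokernel has finite support. It follows that $H^1(\mathcal I)=0$.
\end{proof}

\begin{Proposition}\label{prop:deform}
Let $d\geq3$, and let $(p,q),(p',q')\in\cN_d$. Assume that the real part of $X(p,q)$ has more than $2d+1$ components. If $X(p,q)$ and $X(p',q')$ are real deformation equivalent, then the two pairs are rigidly isotopic.
\end{Proposition}

\begin{proof}
Let $X$ be any surface in the real deformation class of $X(p,q)$. Its elliptic fibration is real, because it is unique. Its real part contains a loop of degree $\pm1$ over $\RP^1$, since this holds for $X(p,q)$ and persists under deformation. We will attach to $X$ a rigid isotopy class $c(X)$ that is constant in real deformations.

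We first show that $X$ has a real local section near each real fiber $F$. The real line bundle associated to $F$ is nontrivial on our loop. So some component of $F$ of odd multiplicity $\mu$ has infinitely many real points. A real disc transverse to this component at a general real point is a local multisection $\Gamma$ of degree $\mu$. Since $F$ is not a multiple fiber, there is also a complex local section $\Sigma$. The real divisor
$$\Gamma-\tfrac{\mu-1}{2}\,(\Sigma+\overline\Sigma)$$
has degree one on the generic fiber over the field of germs of meromorphic functions. It is therefore linearly equivalent there to a unique point, and this point is a real local section.

A local section identifies $X$, near a fiber, with the minimal resolution of a Weierstrass model. The coefficients of this model do not depend on the section. They form a real pair $w(X)$ of degree $d$, well defined up to a real linear change of variables, whose Weierstrass surface has only rational double points. Choose real sections near real fibers and conjugate sections near conjugate fibers. By the implicit function theorem, they extend over any real deformation $X_u$ of $X$. Thus $w(X_u)$ can be chosen to vary analytically. Near each singular point, the family $X_u$ is a simultaneous resolution of the Weierstrass family, compatibly with conjugation.

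Next we claim that the function $J$ of $w(X)$ is not constant. If it were, then either the first form of $w(X)$ would vanish identically, or $\Delta$ would be a constant multiple of its cube. This form has degree $4d$ and is negative wherever $\Delta$ is. In either case, the set $\{\Delta<0\}\subset\RP^1$ would have at most $2d$ components. A smooth real fiber has two real circles if $\Delta<0$ and one otherwise, and at least one of its circles meets our loop. The real part of $X$ would then have at most $2d+1$ components, contrary to our assumption.

Let $\cV$ be the germ at $w(X)$ of the space of complex pairs. By Theorem~\ref{thm:resolution} and Lemma~\ref{lem:versal}, it is the quotient of a smooth germ $\widetilde\cV$ by a product of Weyl groups, and $\widetilde\cV$ is universal for simultaneous resolutions. By universality, conjugation lifts to an antiholomorphic involution of $\widetilde\cV$. This involution normalizes the group, and we may linearize the two together. The real points of $\widetilde\cV$ that lie on no reflection hyperplane map to $\cN_d$.

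A hyperplane that is not invariant under conjugation meets the real locus in codimension two. If a hyperplane is invariant, then its reflection commutes with conjugation and exchanges its two sides in the real locus, so these sides have the same image in $\cV$. Hence all real points off the hyperplanes map to a single component of $\cN_d$. Let $c(X)$ be its rigid isotopy class.

A real deformation $X_u$ gives a path of real points in $\widetilde\cV$. For small real $u$, universality maps the germ of $\widetilde\cV$ at the corresponding point to the germ associated to $X_u$. This map commutes with conjugation and with the projections to the space of pairs. So $c(X_u)=c(X)$, and $c$ is constant on the real deformation class. For the two given surfaces, $c$ is the class of $(p,q)$ and of $(p',q')$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surfaces}]
Take the $2^N$ pairs constructed in the proof of Theorem~\ref{thm:curves}. By \eqref{eq:count}, each has more than $4d$ ovals. After replacing $q$ by $-q$ in all of the pairs if necessary, we may assume that $q<0$ at the ends of at least $2d+1$ ovals. At both ends of such an oval, the two smaller roots of $x^3+px+q$ come together. The real points of $X(p,q)$ that lie between these two roots form a sphere, which is a component of the real part. One more component contains the real points of the section. So the real part has at least $2d+2$ components.

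The nonsingular complex pairs of degree $d$ form a Zariski open subset of a vector space. This set is connected, which proves (1). Claim (2) follows from Theorem~\ref{thm:curves} and Lemma~\ref{lem:diffeo}. Claim (3) follows from Theorem~\ref{thm:curves} and Proposition~\ref{prop:deform}.
\end{proof}

\end{document}
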